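\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Counting Components of the Moduli Space of Higher Spin Surfaces]
{Orbit Counting and the Components of the Moduli Space of Higher Spin Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natanzon and Pratoussevitch determined the connected components of the moduli space of $m$-spin structures on hyperbolic Riemann surfaces with holes and punctures, and showed that each is a quotient of a Euclidean space by a discrete group. We give a short proof of their theorem.

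Instead of bringing a spin structure to a normal form, we count orbits. By Burnside's lemma an affine action on a finite set has at most as many orbits as its linear part. This bounds the number of components with given boundary values by the number of divisors of an explicit integer, and the Arf invariant takes exactly that many values. The proof uses neither Dehn twists nor generators of the mapping class group.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the moduli space of $m$-spin structures, that is, of $m$-th roots of the cotangent bundle, on hyperbolic Riemann surfaces of finite topological type.

\medskip
For $m=2$ and compact surfaces these are Riemann's theta characteristics. Their parity was studied by Atiyah~\cite{A} and Mumford~\cite{Mu}, and Johnson~\cite{J} expressed it through winding numbers. For general~$m$, Jarvis~\cite{Ja} found the components of the moduli space for surfaces with punctures. Natanzon and Pratoussevitch~\cite{NP} admitted holes as well and described the topology of each component. Our aim is a simpler proof of their result.

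\medskip
We need some notation to state it. A surface of \emph{type} $(g,l_h,l_p)$ has genus~$g$, $l_h$~holes and $l_p$~punctures. We put $l=l_h+l_p$ and $\chi=2-2g-l$. As in~\cite{NP}, surfaces with abelian fundamental group are left aside, so $\chi<0$. A \emph{contour} is a smooth oriented simple closed curve. A \emph{standard basis} is a family of contours $a_1,b_1,\dots,a_g,b_g$ in which $a_i$ crosses $b_i$ once, positively, and there are no other intersections. By $c_1,\dots,c_l$ we denote contours running anticlockwise around the holes and punctures, close to them. (These are the standard bases of the fundamental group in~\cite{NP} with the base point forgotten. The orientations of $a_i$ and $b_i$ do not affect the next definition.)

An $m$-spin structure has an associated \emph{$m$-Arf function}~$\sigma$, which assigns an element of $\Z_m=\Z/m\Z$ to each non-contractible contour. We recall its construction in subsection~\ref{sub-lifts}.

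\begin{defn}
For $g=1$ the \emph{Arf invariant} of $\sigma$ is
$$\delta=\gcd\bigl(m,\sigma(a_1),\sigma(b_1),\sigma(c_1)+1,\dots,\sigma(c_l)+1\bigr);$$
we shall see that it does not depend on the basis. For $g>1$ and $m$ even, $\delta=0$ if the sum
\begin{equation}\label{eq-arf}
\sum_{i=1}^g(1-\sigma(a_i))(1-\sigma(b_i))
\end{equation}
is even for some standard basis, and $\delta=1$ if it is odd for all of them. In the remaining cases $\delta=0$. The \emph{type} of $\sigma$, and of the spin structure, is
$$t=(g,\delta,n^h_0,\dots,n^h_{m-1},n^p_0,\dots,n^p_{m-1}),$$
where $n^h_j$ counts the holes and $n^p_j$ the punctures with $\sigma(c_\nu)=j$. We write $\cS(t)$ for the part of the moduli space formed by the structures of type~$t$.
\end{defn}

In the theorem $t$ runs over the tuples with $\delta=0$ if $g=0$, with $\delta\ge1$ if $g=1$, and with $\delta\in\{0,1\}$ if $g>1$. We have $l_h=\sum n^h_j$ and $l_p=\sum n^p_j$.

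\begin{thm}[Natanzon and Pratoussevitch]\label{thm-main}
\leavevmode
\begin{enumerate}[1)]
\item The connected components of the moduli space of $m$-spin structures are exactly the non-empty sets $\cS(t)$.
\item The set $\cS(t)$ is non-empty if and only if the following conditions hold:
\begin{enumerate}[(a)]
\item $\delta=0$ if $g>1$ and $m$ is odd;
\item $\delta=0$ if $g>1$, $m$ is even and $n^h_j+n^p_j\ne0$ for some even $j$;
\item if $g=1$, then $\delta$ divides $m$ and every $j+1$ with $n^h_j+n^p_j\ne0$;
\item $\sum_j j\,(n^h_j+n^p_j)=2-2g-l_h-l_p$ in $\Z_m$.
\end{enumerate}
\item Each non-empty $\cS(t)$ is homeomorphic to the quotient of $\R^{6g+3l_h+2l_p-6}$ by a discrete action of a subgroup of finite index in the modular group.
\end{enumerate}
\end{thm}

The substance of the theorem is that two structures of the same type differ by a diffeomorphism. The topological proofs known to us of this and of related statements construct the diffeomorphism. Natanzon and Pratoussevitch, Geiges and Gonzalo~\cite{GG} (for closed orbifolds) and Randal-Williams~\cite{RW} (for structures fixed on the boundary) compute the action of Dehn twists in coordinates and reduce the coordinates to a normal form. They then separate the normal forms using the generation of the mapping class group by twists. Salter~\cite{Sa} reaches a normal form by successive modifications of the basis. For framings, Kawazumi~\cite{K} first classifies the reductions modulo~$2$ by means of transvections, then corrects the remaining even difference, and gives a separate argument in genus one. Lekili and Polishchuk~\cite{LP} extend his method to line fields.

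\medskip
We replace the construction by a count. Let $g\ge1$, fix the values $k_\nu=\sigma(c_\nu)$, and put
\begin{equation}\label{eq-d}
d=\begin{cases}
\gcd(m,k_1+1,\dots,k_l+1)&\text{if } g=1,\\
\gcd(m,k_1+1,\dots,k_l+1,2)&\text{if } g>1.
\end{cases}
\end{equation}
Sliding a contour over a hole, a puncture or a handle shows that the values $\sigma(a_i)$, $\sigma(b_i)$ matter only modulo~$d$. Diffeomorphisms act on these residues by affine maps, and we never have to compute them. By Burnside's lemma there are at most as many orbits as for the linear parts, that is, for the action on homology modulo~$d$. This action has at most one orbit for each divisor of~$d$. The Arf invariant takes as many values as $d$ has divisors, so it is a complete invariant.

\medskip
The contribution of this paper is this counting argument, which we have not seen applied to the problem. The individual ingredients are known. Higher spin structures were described by classes on the tangent circle bundle by Sipe~\cite{Si}, and by winding numbers by Humphries and Johnson~\cite{HJ}. The translations of Lemma~\ref{lem-slide} occur in various forms in \cite{Ja,NP,K}, and the way we obtain them, by a band sum and a change of basis, is used in~\cite{Sa}. Lemma~\ref{lem-burnside} is folklore in finite group theory; see~\cite{GPS} for a sharper statement about symplectic groups in characteristic~$2$. In Proposition~\ref{prop-values} the quadratic form is Johnson's~\cite{J}, and the description of the genus one invariant by non-separating contours is as in~\cite{K}. We prove everything we need about spin structures. We quote only basic surface topology and hyperbolic geometry \cite[Chapter~1]{FM}, the Poincar\'e--Hopf theorem, the Gysin sequence and, as in~\cite{NP}, the theorem of Fricke and Klein.

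\medskip
Section~\ref{sec-lifts} identifies Arf functions with winding numbers. Section~\ref{sec-orbits} contains the count. In section~\ref{sec-moduli} we pass from orbits to components of the moduli space.

\section{Higher spin structures and winding numbers}\label{sec-lifts}

\subsection{Lifts of Fuchsian groups and their Arf functions}\label{sub-lifts}

We recall the definitions of~\cite{NP}. Let $G=\PSL(2,\R)$ act on the upper half-plane~$\HH$. The centre of the universal cover $\tilde G$ is generated by the full anticlockwise rotation~$u$, and $G_m=\tilde G/\langle u^m\rangle$ is the connected $m$-fold cover of~$G$.

An \emph{$m$-spin structure} on $P=\HH/\Gamma$ is a choice of holomorphic $m$-th roots of the functions $1/\gamma'$, $\gamma\in\Gamma$, compatible with the chain rule. Now $G_m$ is the group of pairs consisting of an element $\gamma\in G$ and an $m$-th root of~$\gamma'$, multiplied by the chain rule~\cite{Mi}. So an $m$-spin structure is the same as a \emph{lift} of~$\Gamma$, a subgroup of $G_m$ that projects isomorphically onto~$\Gamma$. The \emph{moduli space} is the space of conjugacy classes of lifts. Its topology is recalled in section~\ref{sec-moduli}.

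A hyperbolic or parabolic $\gamma\in G$ is given by a matrix $M$ of trace $2\cosh s$ with $s\ge0$. It lies on the one-parameter subgroup $\gamma^r=\exp(rY)$, where
$$Y=\frac{s}{\sinh s}\,(M-\cosh s\cdot I)$$
and the fraction is read as $1$ for $s=0$. Taking $\exp Y$ in $\tilde G$ or in $G_m$ gives a preferred preimage $\hat\gamma$ of~$\gamma$. The map $\gamma\mapsto\hat\gamma$ is continuous and commutes with conjugation.

\begin{defn}
The \emph{level} of $\hat\gamma u^k\in G_m$ is $k\in\Z_m$. The \emph{$m$-Arf function} of a lift assigns to a non-contractible contour, represented by $\gamma\in\Gamma$, the level of the element of the lift that lies over~$\gamma$.
\end{defn}

\subsection{Winding numbers}

Let $S$ be an oriented surface of type $(g,l_h,l_p)$. Let $US$ be its bundle of tangent directions and $z\in H_1(US)$ the class of the anticlockwise fibre. The tangent directions of an immersed oriented closed curve $c$ form a loop in~$US$. Its class $\vec c\in H_1(US)$ is invariant under isotopy and changes sign when $c$ is reversed. For a family of curves we add these classes. If $R\subset S$ is a compact subsurface and $\partial R$ is oriented with $R$ on its right, the Poincar\'e--Hopf theorem says that
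\begin{equation}\label{eq-ph}
\overrightarrow{\partial R}=-\chi(R)\,z.
\end{equation}

\begin{defn}
A \emph{winding number} modulo $m$ on $S$ is a homomorphism $\sigma:H_1(US)\to\Z_m$ with $\sigma(z)=-1$. We write $\sigma(c)$ for $\sigma(\vec c\,)$, and $W$ for the set of winding numbers.
\end{defn}

With the same orientation of $\partial R$, equation~\eqref{eq-ph} gives
\begin{equation}\label{eq-chi}
\sigma(\partial R)=\chi(R).
\end{equation}

\begin{lem}\label{lem-coord}
A winding number is determined by its values on the contours $a_i,b_i,c_\nu$. These values are arbitrary, subject only to $\sum_\nu\sigma(c_\nu)=\chi$ in~$\Z_m$.
\end{lem}

\begin{proof}
By the Gysin sequence, $H_1(US)\to H_1(S)$ is onto with kernel generated by~$z$, and $z$ has infinite order if $l>0$ and order $|\chi|$ if $l=0$. The group $H_1(S)$ is generated by $a_i,b_i,c_\nu$ with the single relation $\sum c_\nu=0$. Hence, by~\eqref{eq-ph}, $H_1(US)$ is generated by $z,\vec a_i,\vec b_i,\vec c_\nu$ with the single relation $\sum\vec c_\nu=-\chi z$.
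\end{proof}

\subsection{Correspondence between lifts and winding numbers}

\begin{prop}\label{prop-corr}
The lifts of $\Gamma$ are in natural bijection with the winding numbers on $P=\HH/\Gamma$. The Arf function of the lift corresponding to $\sigma$ is $c\mapsto\sigma(c)$.
\end{prop}

\begin{proof}
Let $\tilde\Gamma$ be the preimage of $\Gamma$ in~$\tilde G$. As $G$ acts simply transitively on~$U\HH$, we have $UP=\tilde\Gamma\backslash\tilde G$. So $\pi_1(UP)=\tilde\Gamma$, and the fibre represents~$u$. A lift is a complement to the central subgroup $\langle u\rangle\cong\Z_m$ of $\tilde\Gamma/\langle u^m\rangle$. Taking kernels identifies the homomorphisms $\sigma:\tilde\Gamma/\langle u^m\rangle\to\Z_m$ satisfying $\sigma(u)=-1$ with these complements. This is the bijection.

A non-contractible contour $c$, represented by $\gamma\in\Gamma$, is isotopic to a closed geodesic or horocycle. This curve is the projection of a path $\gamma^r(x)$, $0\le r\le1$, in~$\HH$. The tangent directions of the path are $\gamma^r(v)$ for some $v\in U\HH$, so their loop in $UP$ represents~$\hat\gamma$. Thus $\sigma(\hat\gamma u^k)=\sigma(c)-k$, and $\hat\gamma u^k$ belongs to the lift exactly when $k=\sigma(c)$.
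\end{proof}

We may therefore speak of the Arf invariant and the type of a winding number.

\section{Topological classification of winding numbers}\label{sec-orbits}

Let $\bar S$ be the closed surface obtained by filling in the holes and punctures of~$S$. Let $D$ be the group of orientation-preserving diffeomorphisms of $S$ that take each hole and each puncture to itself. By the classification of surfaces, $D$ acts transitively on standard bases and on non-separating contours \cite[\S1.3]{FM}.

Until Theorem~\ref{thm-orbits} we assume $g\ge1$. We fix a standard basis and elements $k_1,\dots,k_l\in\Z_m$ with sum~$\chi$. We define $d$ by~\eqref{eq-d} and write $\tau(d)$ for the number of its positive divisors. The group $D$ acts by pull-back on
$$W(k)=\{\sigma\in W\mid\sigma(c_\nu)=k_\nu\text{ for all }\nu\}.$$
By Lemma~\ref{lem-coord}, the \emph{coordinates} $\sigma(a_i),\sigma(b_i)$ identify $W(k)$ with~$\Z_m^{2g}$.

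\subsection{Sliding a contour}

\begin{lem}\label{lem-slide}
Two elements of $W(k)$ whose coordinates agree modulo $d$ lie in the same $D$-orbit.
\end{lem}

\begin{proof}
Let $\sigma\in W(k)$ and let $a$ be any of the $2g$ contours of the basis. Let $c$ be either one of the $c_\nu$ or, if $g>1$, the boundary of a thin neighbourhood $N$ of a pair $a_i\cup b_i$ not containing~$a$, oriented with $N$ on its left. In the first case $\sigma(c)=k_\nu$. In the second, $N$ is a torus with one hole, so $\sigma(c)=1$ by~\eqref{eq-chi}.

The complement of the basis is connected. Hence we can join the right side of $a$ to the right side of $c$ by a simple arc that otherwise misses $c$ and the basis. Thickening $a$, $c$ and the arc on these sides gives a pair of pants. Let $a'$ be its third boundary contour, oriented parallel to~$a$. By~\eqref{eq-chi} we have $\sigma(a)+\sigma(c)-\sigma(a')=-1$, that is,
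$$\sigma(a')=\sigma(a)+\sigma(c)+1.$$
The contour $a'$ crosses the partner of $a$ just as $a$ does and misses the other contours of the basis. So replacing $a$ by $a'$ gives another standard basis. Pull $\sigma$ back by an element of $D$ taking the old basis to the new one. This adds $k_\nu+1$, respectively~$2$, to the coordinate $\sigma(a)$ and leaves the other coordinates unchanged. Since $\Z_m$ is finite, repetitions of this step add any element of $d\Z_m$ to any coordinate.
\end{proof}

\subsection{The number of orbits}

\begin{lem}\label{lem-burnside}
Let a group act by affine maps on an affine space $X$ over a finite abelian group~$V$. Then it has at most as many orbits on $X$ as it has on $V$, where it acts by the linear parts.
\end{lem}

\begin{proof}
We may replace the group by its finite image in the affine group of~$X$. If an element $f$ fixes a point $x\in X$, its fixed set is $X^f=x+V^f$. Hence $|X^f|\le|V^f|$ for all~$f$. By Burnside's lemma, the number of orbits is the average number of fixed points.
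\end{proof}

\begin{prop}\label{prop-count}
The group $D$ has at most $\tau(d)$ orbits on $W(k)$.
\end{prop}

\begin{proof}
Adding classes pulled back from $\bar S$ makes $W(k)$ an affine space over $H=H^1(\bar S;\Z_m)$. The action of $D$ is affine, and its linear part is the usual action on~$H$. By Lemma~\ref{lem-slide}, $D$ has as many orbits on $W(k)$ as on $W(k)/dH$. The latter is an affine space over $H/dH$, which Poincar\'e duality identifies with $V=H_1(\bar S;\Z_d)$. By Lemma~\ref{lem-burnside} it suffices to show that $D$ has at most $\tau(d)$ orbits on~$V$. This is clear for $d=1$.

If $g=1$, then $D$ acts on $V=\Z_d^2$ through the whole of $\SL(2,\Z)$. Any vector is equivalent to some $(e,0)=(e,d)$, and hence to $(\gcd(e,d),0)$.

If $g>1$ and $d=2$, represent a non-zero class by disjoint contours and join them by bands. The result is a single non-separating contour in the same class. So the non-zero classes form one orbit.
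\end{proof}

\subsection{The values of the Arf invariant}

\begin{prop}\label{prop-values}
The Arf invariant is well defined and is preserved by orientation-preserving diffeomorphisms. Its values on $W(k)$ are the divisors of $d$ if $g=1$, and $0,\dots,d-1$ if $g>1$. In both cases there are $\tau(d)$ values.
\end{prop}

\begin{proof}
Let $g=1$ and compute $\delta$ from some standard basis. Identify $\bar S$ with $\R^2/\Z^2$, and let $\sigma_0$ be the winding number modulo $\delta$ that counts clockwise turns relative to a constant direction. Then $\sigma_0(c_\nu)=-1$. Moreover $\sigma_0$ vanishes on every non-separating contour, because such a contour is isotopic in $\bar S$ to a straight one. By Lemma~\ref{lem-coord}, $\sigma_0$ is the reduction of $\sigma$ modulo~$\delta$. Hence $\delta$ divides the values of $\sigma$ on any other standard basis, and so divides the invariant computed from that basis. By symmetry the two invariants are equal. Thus $\delta=\gcd(d,\sigma(a_1),\sigma(b_1))$ is independent of the basis, and therefore preserved by diffeomorphisms. Every divisor of $d$ occurs, since the coordinates are arbitrary.

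Let $g>1$, so that $d\in\{1,2\}$ and $\tau(d)=d$. Here $\delta$ is invariant by its definition, and it vanishes when all coordinates equal~$1$. If $d=1$, there is only one orbit, so $\delta$ is identically zero. If $d=2$, it is enough to show that the parity of~\eqref{eq-arf} does not depend on the basis, for then the coordinates $(0,0,1,\dots,1)$ give $\delta=1$.

For a finite family $C$ of immersed oriented closed curves in general position in~$S$, put
$$q(C)=\sigma(C)+\#\{\text{curves of }C\}+\#\{\text{double points of }C\}\pmod 2.$$
Counting double points gives
\begin{equation}\label{eq-quad}
q(C\cup C')=q(C)+q(C')+[C]\cdot[C'],
\end{equation}
where $[C]\in H_1(S;\Z_2)$. Resolve a double point in accordance with the orientations. The two new arcs turn through opposite angles, so $\sigma(C)$ is unchanged, while each of the other two terms changes by one. Thus $q(C)$ and $[C]$ are preserved. If $[C]=0$, resolving all double points gives, up to orientations, the boundary of a compact subsurface~$R$. Orientations do not matter modulo~$2$, so by~\eqref{eq-chi}
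$$q(C)=\chi(R)+\#\{\text{components of }\partial R\}=0\pmod2.$$
As the intersection form is alternating, \eqref{eq-quad} now shows that $q(C)=q(C')$ whenever $[C]=[C']$. Further, $q(c_\nu)=k_\nu+1=0$ and $c_\nu$ has zero intersection with every class. So $q$ is a function on $V=H_1(\bar S;\Z_2)$ with $q(x+y)=q(x)+q(y)+x\cdot y$. For any standard basis we obtain
$$\sum_{x\in V}(-1)^{q(x)}
=\prod_{i=1}^g\ \sum_{x\in\{0,\,a_i,\,b_i,\,a_i+b_i\}}(-1)^{q(x)}
=2^g\,(-1)^{\sum_i q(a_i)q(b_i)}.$$
The last exponent is~\eqref{eq-arf} modulo~$2$, and the left-hand side involves no basis.
\end{proof}

We now allow any $g\ge0$. The \emph{modular group} $\Mod$ consists of the isotopy classes of orientation-preserving diffeomorphisms of $S$ that take holes to holes and punctures to punctures.

\begin{thm}\label{thm-orbits}
Two winding numbers on $S$ lie in the same $\Mod$-orbit if and only if they have the same type. The types that occur are those satisfying conditions (a)--(d) of Theorem~\ref{thm-main}.
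\end{thm}

\begin{proof}
For $g\ge1$, the Arf invariant maps the set of $D$-orbits on $W(k)$, which has at most $\tau(d)$ elements, onto a set of $\tau(d)$ elements. It is therefore injective on orbits. The same holds for $g=0$, since $W(k)$ is then a single point. The group $\Mod$ preserves $\delta$ and realises all permutations of the holes and all permutations of the punctures. This proves the first statement.

By Lemma~\ref{lem-coord}, given values on the $c_\nu$ occur exactly when (d) holds. Conditions (a) and (b) say that $\delta=0$ if $g>1$ and $d=1$. Condition (c) says that $\delta$ divides $d$ if $g=1$. These are the values listed in Proposition~\ref{prop-values}.
\end{proof}

\section{The moduli space and its components}\label{sec-moduli}

A \emph{marking} of a Riemann surface $\HH/\Gamma$ is an orientation-preserving diffeomorphism $S\to\HH/\Gamma$ that takes holes to holes and punctures to punctures. Let $\cR$ be the space of homomorphisms $\psi:\pi_1(S)\to G$ induced by markings, with the topology of convergence on generators. Its quotient by conjugation is the Teichm\"uller space $T=\cR/G$. We use the following classical theorem, which does not involve spin structures.

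\begin{thm}[{Fricke and Klein; see \cite[Chapter~1, \S\S4--5]{N}}]\label{thm-fk}
The space $T$ is homeomorphic to $\R^{6g+3l_h+2l_p-6}$, and $\Mod$ acts on it discretely by change of marking.
\end{thm}

Let $\cR_m$ be the space of homomorphisms $\psi^*:\pi_1(S)\to G_m$ that project to an element $\psi\in\cR$, topologised in the same way. Their images are the lifts of the Fuchsian groups of type $(g,l_h,l_p)$. Two of them have conjugate images exactly when they differ by a conjugation and a change of marking. The moduli space of $m$-spin structures on surfaces of this type is thus
$$\cS_{g,l_h,l_p}=(\cR_m/G)/\Mod,$$
with the quotient topology. The whole moduli space is the disjoint union of these spaces.

\begin{prop}\label{prop-product}
The space $\cS_{g,l_h,l_p}$ is homeomorphic to $(T\times W)/\Mod$, where the finite set $W$ is discrete and the action is diagonal.
\end{prop}

\begin{proof}
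Given $\psi^*$, let $\sigma\in W$ be the winding number of its image, pulled back to $S$ by a marking that induces~$\psi$. By Proposition~\ref{prop-corr},
$$\psi^*(x)=\widehat{\psi(x)}\,u^{\sigma(x)}$$
for each of the generators $x=a_i,b_i,c_\nu$ of $\pi_1(S)$. So $\sigma$ depends only on $\psi^*$, by Lemma~\ref{lem-coord}, and the proposition shows that $\psi^*\mapsto(\psi,\sigma)$ is a bijection $\cR_m\to\cR\times W$. Since $\gamma\mapsto\hat\gamma$ is continuous, the displayed formula shows that this bijection and its inverse are continuous. Conjugation leaves $\sigma$ unchanged, and a change of marking pulls back both $\psi$ and~$\sigma$. Passing to the quotients gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-orbits}, the set $W_t$ of winding numbers of type~$t$ is a single $\Mod$-orbit if (a)--(d) hold, and is empty otherwise. By Proposition~\ref{prop-product}, the sets $\cS(t)=(T\times W_t)/\Mod$ are open and closed in the moduli space, and they are non-empty exactly under these conditions. For $\sigma\in W_t$ we have
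$$\cS(t)\cong T/\Mod_\sigma,$$
where the stabiliser $\Mod_\sigma$ has finite index $|W_t|$ in $\Mod$. By Theorem~\ref{thm-fk} this is a quotient of $\R^{6g+3l_h+2l_p-6}$ by a discrete action. In particular it is connected. All three statements follow.
\end{proof}

\end{document}
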